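\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\apl}{A_{\mathrm{PL}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kac--Moody Classifying Spaces]{Weights and the Rational Homotopy Type of Kac--Moody Classifying Spaces}
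\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the minimal Sullivan model of the classifying space of a Kac--Moody group of indecomposable, indefinite type. It is the Chevalley--Eilenberg complex, over the ring of Weyl group invariants, of a Lie algebra defined by Schubert calculus. In particular, the classifying space is coformal when the Cartan matrix is not symmetrizable. We also show that it need not be formal, even for a simply laced group, and that it need not be coformal in the symmetrizable case.
\end{abstract}

\maketitle

\section{Introduction and Review of the Topology of Kac--Moody Groups}

Let $A$ be a generalized Cartan matrix, and let $K$ be the unitary form of the associated simply connected Kac--Moody group, with maximal torus $T$ and Weyl group $W$. The subject of this note is the rational homotopy type of the classifying space $BK$. If $A$ is of finite or affine type, then $K$ is a compact Lie group or a central extension of a (possibly twisted) loop group, and $BK$ is rationally a product of Eilenberg--MacLane spaces. A decomposition of $A$ into blocks splits $K$ as a product. So the essential case, which we assume for the rest of the introduction, is that $A$ is indecomposable and of indefinite type.

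Much is known about $K$ as a space. Kumar proved that the flag variety $K/T$ is formal \cite{Ku}. Put $S=H^*(BT;\Q)$ and $R=S^W$. By work of Moody, Kac, and Zhao and Jin \cite{Mo,Ka,ZJ}, the ring $R$ is generated by the invariant quadratic form $\psi$ if $A$ is symmetrizable, and equals $\Q$ otherwise. The algebra $H^*(K;\Q)$ is free on generators of even degree, together with one generator of degree $3$ in the symmetrizable case. This determines the rational homotopy groups of $BK$, but not the differential of its minimal model.

The problem of describing the rational homotopy type of $BK$ is raised by Foley in \cite{Fo}. Zhao and Gao solved it for generic matrices, those with $a_{ij}a_{ji}\geq4$ for all $i\neq j$, in \cite{ZG}. For general $A$, the rational cohomology groups of $BK$ were computed by Zhao, Gao, and Ruan \cite{ZGR}. Ruan and Zhao found the cohomology rings in rank three, subject to a conjecture for one class of matrices \cite{RZ}.

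We solve the problem for every $A$. Let $L\subset K$ be a root subgroup $SU(2)$ if $A$ is symmetrizable, and the trivial group otherwise. The equivariant cohomology ring $H^*_L(K/T;\Q)$ is an $S$-algebra, and it carries the Demazure operators $\partial_i$. Let $\fL$ be the Lie algebra over $R$ of those $S$-linear derivations of this ring which commute with every $\partial_i$. We prove (see Theorem \ref{thm:main}) that the minimal model of $BK$ is the Chevalley--Eilenberg complex
\[ C^*_R(\fL). \]
Recall that a simply connected space is \emph{coformal} if it has a minimal model with purely quadratic differential, so that its rational homotopy type is determined by its homotopy Lie algebra. Thus $BK$ is coformal if $A$ is not symmetrizable, and its $4$-connected cover is always coformal.

For the groups of \cite{ZG}, the space $BK$ is both formal and coformal. The same is true whenever $W$ is virtually free or has rank three (Corollary \ref{cor:wedge}). Neither property holds in general. We give a simply laced matrix of rank $14$ for which $BK$ is not formal (Theorem \ref{thm:nonformal}), and a symmetric matrix of rank $18$ for which it is not coformal (Theorem \ref{thm:noncoformal}). We do not classify the matrices for which $BK$ is formal. For instance, we do not decide the case of $E_{10}$.

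The proof rests on a principle of Deligne and Sullivan \cite{De,Su}: a second grading, by \emph{weights}, can force higher operations to vanish. Here the weights come from Kitchloo's description of $BK$ as a homotopy colimit of classifying spaces of compact Lie groups \cite{Ki,BK}. Notbohm and Ray use a similar diagram to study Davis--Januszkiewicz spaces in \cite{NR}. The cohomology of $BK$ is usually not pure, but that of $K/T$ is, and this is what constrains the minimal model. Our non-formal example is analogous to the non-formal moment-angle complexes of Baskakov \cite{Ba} and of Denham and Suciu \cite{DS}, although the argument is different.

\subsection*{Organization}
Section \ref{sec:prelim} collects the results we quote and constructs an explicit model of $BK$ with a weight grading (Proposition \ref{prop:model}). In Section \ref{sec:weights}, we find the weights of the generators of the minimal model (Proposition \ref{prop:shape}). Section \ref{sec:main} identifies the differential and proves Theorem \ref{thm:main}. The two counterexamples are in Section \ref{sec:examples}.

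\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All cohomology has rational coefficients. We abbreviate ``commutative differential graded $\Q$-algebra'' to cdga, and we follow \cite{FHT} for Sullivan models and for the functor $\apl$ of polynomial forms. The positive-degree part of a graded algebra $B$ is written $B_+$.

In this section, $A=(a_{ij})_{i,j\in I}$ is any generalized Cartan matrix. Let $K$ be the unitary form of the simply connected Kac--Moody group \cite{KP}. The cocharacter lattice of $T$ has the simple coroots $h_i$ as a basis. Let $\omega_i$ be the dual basis, so that $S=\Q[\omega_i: i\in I]$ with $\omega_i$ in degree $2$. We write $S_k$ for the polynomials that are homogeneous of degree $k$ in the $\omega_i$. The simple roots and simple reflections are given by
\[ \alpha_j=\sum_i a_{ij}\omega_i,\qquad s_j(\lambda)=\lambda-\lambda(h_j)\alpha_j\quad(\lambda\in S_1). \]
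In particular, $s_j$ fixes $\omega_i$ for $i\neq j$. If $A$ is symmetrizable, there is a form $\psi\in S_2^W$ with $\psi(h_i)>0$ for all $i$. For symmetric $A$ we take $\psi=\frac12\sum a_{ij}\omega_i\omega_j$.

For $J\subset I$, let $W_J$ be the subgroup generated by the $s_j$ with $j\in J$. Let $K_J\subset K$ be generated by $T$ and the corresponding root subgroups $SU(2)$, and write $K_i=K_{\{i\}}$. We call $J$ \emph{spherical} if $W_J$ is finite. In that case, $K_J$ is a compact connected Lie group with maximal torus $T$ and Weyl group $W_J$. Let $\cP$ be the poset of spherical subsets, including $\varnothing$, and let $|\cP|$ be its order complex.

The map $K/T\to K/K_i$ is a bundle of $2$-spheres, and $\omega_i$ restricts to a generator on the fiber. So, for a compact subgroup $L\subset K$, each class in $H_L^*(K/T)$ is uniquely of the form $a+\omega_ib$ with $a,b\in H^*_L(K/K_i)$. The Demazure operator is defined by
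\begin{equation}\label{eq:dem} \partial_i(a+\omega_ib)=b. \end{equation}

We need the following known facts about $K$.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Ki,BK})} The natural map $\hocolim_{J\in\cP}BK_J\to BK$ is a weak equivalence.
\item \textup{(\cite{KK})} The ring $H^*(K/T)$ has a basis of Schubert classes $\sigma_w$, $w\in W$, of degree $2\ell(w)$, with $\sigma_{s_i}=\omega_i$. We have $\partial_i\sigma_w=\sigma_{ws_i}$ if $ws_i<w$, and $\partial_i\sigma_w=0$ otherwise. In particular, a class of positive degree killed by every $\partial_i$ is zero.
\item \textup{(\cite{Mo,Ka,ZJ})} Let $A$ be indecomposable and of indefinite type. If $A$ is not symmetrizable, then $S^W=\Q$, and $H^*(K)$ is a polynomial algebra of finite type on generators of even degree. If $A$ is symmetrizable, then $S^W=\Q[\psi]$, and $H^*(K)$ is the tensor product of such an algebra with an exterior algebra on one generator of degree $3$.
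\end{enumerate}
\end{theorem}

We use the Eilenberg--Moore theorem in the following form; see \cite[Section 15]{FHT}. Let $Y\to B$ be a fibration and $X\to B$ a map, where the three spaces are simply connected with cohomology of finite type. If $M\to\apl(B)$ is a Sullivan model and $M\to\sE$ is a relative Sullivan model of $Y\to B$, then the natural map
\begin{equation}\label{eq:EM} \apl(X)\otimes_M\sE\longrightarrow\apl(X\times_BY) \end{equation}
is a quasi-isomorphism.

\subsection{An Algebra of Forms}
Let $F$ be a contravariant functor from a finite poset $\cQ$ to cdgas. An element of its Thom--Whitney totalization $\Tot(\cQ,F)$ assigns to each chain $J_0<\dots<J_p$ a polynomial form on the $p$-simplex with values in $F(J_0)$, compatibly with restriction to faces. Integration is a quasi-isomorphism from $\Tot(\cQ,F)$ to the total complex with terms $\bigoplus_{J_0<\dots<J_p}F(J_0)$. Hence $\Tot$ preserves quasi-isomorphisms. For a diagram of spaces $X$, the cdga $\Tot(\cQ,\apl\circ X)$ is naturally a model of $\hocolim X$. See \cite{BG,NA}.

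\begin{definition}
For a subposet $\cQ\subset\cP$, let $\sA(\cQ)$ be the totalization over $\cQ$ of the functor $J\mapsto S^{W_J}$, and put $\sA=\sA(\cP)$. Thus $\sA$ consists of the $S$-valued polynomial forms on $|\cP|$ whose restriction to each simplex $J_0<\dots<J_p$ has values in $S^{W_{J_0}}$. A $p$-form with values in $S_k$ has \emph{level} $p$, \emph{weight} $k$, and degree $p+2k$.
\end{definition}

The differential preserves weight and raises level by one. Let $H^{(p)}(\sA)$ be the part of the cohomology of level $p$. It is the $p$th cohomology of the complex with terms
\begin{equation}\label{eq:cochains} \bigoplus_{J_0<\dots<J_p}S^{W_{J_0}}. \end{equation}
These are the $W$-equivariant $S$-valued cochains on the Davis complex, which is contractible and has finite stabilizers \cite{Da}. Therefore
\begin{equation}\label{eq:groupcoh} H^{(p)}(\sA)\cong H^p(W;S). \end{equation}

For $Z\subset I$, let $S_Z$, $\cP_Z$, and $\sA_Z$ be the objects attached to the submatrix $(a_{ij})_{i,j\in Z}$. Restricting forms to $|\cP_Z|$ and setting $\omega_i=0$ for $i\notin Z$ defines a \emph{restriction map} $\sA\to\sA_Z$. These maps are transitive, and they preserve level and weight. Suppose that $Z=Z'\sqcup Z''$ and that no edge of the Dynkin diagram joins $Z'$ to $Z''$. Then $\cP_Z=\cP_{Z'}\times\cP_{Z''}$, and the coefficient functor is a tensor product. By the Eilenberg--Zilber theorem, multiplying pulled-back forms gives an isomorphism
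\begin{equation}\label{eq:kunneth} H(\sA_{Z'})\otimes H(\sA_{Z''})\xrightarrow{\ \sim\ }H(\sA_Z). \end{equation}

\subsection{A Model for the Classifying Space}
The next proposition lifts the additive computation of $H^*(BK)$, for which see \cite{Ki,ZGR}, to the level of cdgas.

\begin{proposition}\label{prop:model}
There is a zigzag of quasi-isomorphisms of cdgas between $\sA(\cQ)$ and $\apl(\hocolim_{J\in\cQ}BK_J)$, natural in $\cQ\subset\cP$. In particular, $\sA$ is a model of $BK$.
\end{proposition}

\begin{proof}
It is enough to connect the diagrams $J\mapsto S^{W_J}$ and $J\mapsto\apl(BK_J)$ by natural quasi-isomorphisms.

Let $N\subset K$ be generated by $T$ and the standard lifts $n_i$ of the simple reflections, and let $N_J$ be the preimage of $W_J$ in $N$. The $n_i$ satisfy the braid relations, and $n_i^2$ lies in the $2$-torsion subgroup $T_2$ of $T$; see \cite{KP}. So $N/T_2=\bar T\rtimes W$, where $\bar T=T/T_2$. For spherical $J$, the maps
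\[ BK_J\longleftarrow BN_J\longrightarrow B(\bar T\rtimes W_J)\simeq EW\times_{W_J}B\bar T \]
are natural in $J$. They induce isomorphisms in cohomology, since by Borel's theorem each term has cohomology $S^{W_J}$.

The singular complex of $B\bar T$ is a simplicial $\mathbb ZW$-module whose only nonzero homotopy group is the lattice $\pi=\pi_2(B\bar T)$. By the Dold--Kan correspondence and canonical truncation, it is connected by equivariant weak equivalences to the simplicial Eilenberg--MacLane complex $Y=K(\pi,2)$. The set of $2$-simplices of $Y$ is $\pi$, so each element of $S_1=\Hom(\pi,\Q)$ is a $2$-cocycle on $Y$. Whitney's elementary forms give a natural cochain map from normalized cochains to $\apl$, which is a section of integration. We thus obtain a $W$-equivariant linear map from $S_1$ to the closed $2$-forms on $Y$. It extends to equivariant quasi-isomorphisms
\[ S\longrightarrow\apl(Y)\longrightarrow\apl(EW\times Y). \]
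Taking invariants under the finite group $W_J$ gives a quasi-isomorphism $S^{W_J}\to\apl(EW\times_{W_J}Y)$, natural in $J$. The last assertion follows from Theorem \ref{thm:known}(1).
\end{proof}

\section{Weights}\label{sec:weights}

From now on, $A$ is indecomposable and of indefinite type, and $R=S^W$. Constant forms give an inclusion $R\subset H(\sA)=H^*(BK)$, which is a section of restriction to $BT$.

The space $BK$ is simply connected and has cohomology of finite type. We carry out the usual construction of a minimal model using only elements that are homogeneous for the weight. This gives a minimal model
\[ M=(\Lambda V,d)\longrightarrow\sA \]
in which $V$ is graded by weight, and both $d$ and the map to $\sA$ preserve weight. In any space graded by degree and weight, an element of degree $m$ and weight $k$ is said to have level $m-2k$. We write $\bar V$ for a copy of $V$ with the same weights and with degrees lowered by one.

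\subsection{Purity of the Flag Variety}
Apply $\Tor^M(-,\Q)$ to the maps
\[ \sA(\{\varnothing,\{i\}\})\longrightarrow\sA(\{\varnothing\})=S\longrightarrow\Q. \]
By Proposition \ref{prop:model} and \eqref{eq:EM}, the result is the sequence of restriction maps
\begin{equation}\label{eq:seq} H^*(K/K_i)\longrightarrow H^*(K/T)\longrightarrow H^*(K)=\Lambda\bar V. \end{equation}
So these rings are graded by weight, the maps preserve weight, and $\omega_i\in H^2(K/T)$ has weight $1$. The grading on $H^*(K/T)$ does not depend on $i$.

\begin{lemma}\label{lem:pure}
The space $H^{2k}(K/T)$ is concentrated in weight $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:dem}, the operator $\partial_i$ lowers degree by $2$ and weight by $1$. We use induction on $k$, the case $k=0$ being clear. Let $k>0$, and let $\sigma\in H^{2k}(K/T)$ have weight $k'\neq k$. Then $\partial_i\sigma$ has degree $2(k-1)$ and weight $k'-1$, so it vanishes for every $i$. Hence $\sigma=0$ by Theorem \ref{thm:known}(2).
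\end{proof}

\subsection{The Generators of the Minimal Model}
If $A$ is symmetrizable, fix a node and let $L\subset K$ be its root subgroup $SU(2)$. Otherwise, let $L$ be trivial. Put
\[ \cO=H_L^*(K/T). \]
This is the cohomology of the homotopy fiber product of $BL$ and $BT$ over $BK$. It is an algebra over $S$, and the operators $\partial_i$ on it are $R$-linear.

\begin{lemma}\label{lem:O}\leavevmode
\begin{enumerate}
\item Restriction gives isomorphisms $R\cong H^*(BL)$ and $H^*(L\backslash K)\cong H^{\mathrm{even}}(K)$.
\item The ring $\cO$ is free over $S$, and we have $\cO/S_+\cO=H^*(L\backslash K)$ and $\cO/R_+\cO=H^*(K/T)$.
\item The map $H^*(K/T)\to H^{\mathrm{even}}(K)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ is not symmetrizable, (1) is contained in Theorem \ref{thm:known}(3). Otherwise, $\psi$ restricts to a generator of $H^4(BL)$, because it does not vanish on simple coroots. Its cohomology suspension in $H^3(K)$ then restricts to a generator of $H^3(L)$. By the Leray--Hirsch theorem, $H^*(K)$ is free over $H^*(L\backslash K)$ on generators of degrees $0$ and $3$. Comparing Poincar\'e series with Theorem \ref{thm:known}(3) gives (1).

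The fiber product maps to $BT$ with fiber $L\backslash K$, and to $BL$ with fiber $K/T$. Both Serre spectral sequences are concentrated in even degrees, which gives (2). Finally, $\cO\to H^{\mathrm{even}}(K)$ is surjective by (1) and (2), and it factors through $H^*(K/T)$.
\end{proof}

\begin{proposition}\label{prop:shape}
We have $M=R\otimes\Lambda U$, where $U$ has level $1$ and is concentrated in odd degrees at least $5$. The part of $M$ of level $p$ is $R\otimes\Lambda^pU$. Moreover,
\[ dR=0\qquad\text{and}\qquad dU\subset R\otimes\Lambda^2U. \]
\end{proposition}

\begin{proof}
Let $U$ be the part of $V$ of odd degree. By \eqref{eq:seq} and Lemmas \ref{lem:pure} and \ref{lem:O}(3), the ring $H^{\mathrm{even}}(K)$ has level $0$. It contains $\bar U$, so $U$ has level $1$. The space $H^2(K/T)=S_1$ maps to zero in $H^2(K)$, so $H^2(K)=0$, and $U$ lies in degrees at least $5$.

By Theorem \ref{thm:known}(3), the even part of $V$ is zero unless $A$ is symmetrizable, in which case it is a line in degree $4$. This line is closed, since $M$ has no decomposable elements of degree $5$, and it maps isomorphically to $H^4(BK)$. So it is spanned by an element of weight $2$ and level $0$ representing $\psi$. This proves the first two assertions and shows that $dR=0$. The last follows because $d$ raises level by one.
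\end{proof}

\section{The Minimal Model of the Classifying Space}\label{sec:main}

\begin{definition}
Let $\fL$ be the span of the homogeneous $S$-linear derivations of $\cO$ that commute with every $\partial_i$. It is a graded Lie algebra over $R$, concentrated in even degrees. Let $C^p_R(\fL)$ be the span of the homogeneous alternating $R$-multilinear maps $\fL^p\to R$, where a map of degree $m$ is placed in degree $m+p$. With the Chevalley--Eilenberg differential, $C_R^*(\fL)=\bigoplus_pC_R^p(\fL)$ is a cdga.
\end{definition}

\begin{theorem}\label{thm:main}
Let $A$ be indecomposable and of indefinite type. Then $C^*_R(\fL)$ is the minimal model of $BK$.
\end{theorem}

\begin{proof}
Let $\fg$ be the graded $R$-module spanned by the homogeneous linear maps $\bar U\to R$. Then $\fg/R_+\fg$ is the graded dual $\bar U^*$, which lies in negative degrees and has finite type. If $R=\Q[\psi]$, an element of $\fg$ of degree $m$ is a possibly infinite sum $\sum_j\psi^jx_j$, with $x_j\in\bar U^*$ of degree $m-4j$.

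\medskip\noindent
Step 1: $\fg$ is a Lie algebra with $M=C_R^*(\fg)$.

The tail of a sum as above, starting at $j=r$, is $\psi^r$ times an element of degree $m-4r$. Since $R$ vanishes in negative degrees, a homogeneous $R$-multilinear form on $\fg$ is determined by its values on $\bar U^*$, and these are nonzero in only finitely many multidegrees. So the alternating $p$-forms are identified with $R\otimes\Lambda^pU$. By Proposition \ref{prop:shape}, $d$ is $R$-linear and quadratic in $U$. It is therefore the Chevalley--Eilenberg differential of a Lie bracket on $\fg$. It remains to show that $\fg\cong\fL$.

\medskip\noindent
Step 2: There is a model of $BL\to BK$ on which $\fg$ acts.

The subalgebra $R\otimes\Lambda U^{\leq m}$ is the Chevalley--Eilenberg complex of a quotient $\fg_m$ of $\fg$, which is free of finite rank over $R$ and nilpotent for degree reasons. The Baker--Campbell--Hausdorff formula makes $\fg_m$ a unipotent group scheme $G_m$ over $R$, with graded coordinate ring. Let
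\[ \sE=\bigcup_m\Omega^*_{G_m/R}=M\otimes\Sym\bar U \]
be the union of the de Rham complexes, where $M$ is the subalgebra of left-invariant forms. For $\bar u\in\bar U$, the element $d\bar u$ lies in $U\cdot\sE$, so it involves only generators in $\bar U$ of smaller degree. Hence $M\to\sE$ is a relative Sullivan algebra. By the Poincar\'e lemma, $R\to\sE$ is a quasi-isomorphism.

We use $EK/G$ as the classifying space of a compact subgroup $G\subset K$. Choose a quasi-isomorphism $M\to\apl(BK)$ inducing the given identification in cohomology. The composite $M\to\apl(BL)$ extends to $\sE$ one generator at a time, because the obstructions lie in $H^{\mathrm{odd}}(BL)=0$. The extension is a quasi-isomorphism by Lemma \ref{lem:O}(1).

Let $x\in\fg$ act on $\sE$ as minus the Lie derivative along the corresponding right-invariant vector field. This is an action of $\fg$ by derivations which commute with $d$ and kill the left-invariant forms $M$.

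\medskip\noindent
Step 3: The action gives a homomorphism $\phi:\fg\to\fL$.

By Step 2, $\fg$ acts on $\apl(X)\otimes_M\sE$ by $\apl(X)$-linear derivations, naturally in the space $X$ over $BK$. Take $X$ to be $BK_i$, $BT$, and a point of $BT$. By \eqref{eq:EM}, we obtain compatible actions of $\fg$ on the three rings
\[ H^*_L(K/K_i)\longrightarrow\cO\longrightarrow H^*(L\backslash K)=\Q\otimes_M\sE=\Sym\bar U. \]
The action on $\cO$ is $S$-linear and preserves each subring $H_L^*(K/K_i)$. By \eqref{eq:dem}, it commutes with each $\partial_i$. So we have an $R$-linear Lie algebra homomorphism $\phi:\fg\to\fL$.

\medskip\noindent
Step 4: The map $\phi$ is an isomorphism.

By Lemma \ref{lem:O}(2), each $D\in\fL$ induces a derivation of $\cO/S_+\cO=\Sym\bar U$. Taking the constant terms of its values on $\bar U$ defines a map $\kappa:\fL\to\bar U^*$. A right-invariant vector field has the prescribed value at the identity, so $-\kappa\phi$ is the projection $\fg\to\fg/R_+\fg$.

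We claim that $\ker\kappa=R_+\fL$. Clearly $\kappa$ kills $R_+\fL$. Conversely, let $\kappa(D)=0$, and let $\epsilon$ denote projection to degree zero. Since $D$ is a derivation, $\epsilon D=0$ on all of $\cO$. The operator $\bar D$ induced on $\cO/R_+\cO=H^*(K/T)$ then satisfies
\[ \epsilon\,\partial_{i_1}\cdots\partial_{i_r}\bar D=\epsilon\bar D\,\partial_{i_1}\cdots\partial_{i_r}=0 \]
for every sequence $i_1,\dots,i_r$. By Theorem \ref{thm:known}(2), $\bar D=0$. If $R=\Q$, this says that $D=0$. Otherwise $D(\cO)\subset\psi\cO$. As $\psi$ is not a zero divisor in $\cO$, we have $D=\psi D'$ with $D'\in\fL$. This proves the claim.

Thus $\phi$ is an isomorphism modulo $R_+$, which finishes the proof if $R=\Q$. Let $R=\Q[\psi]$. A nonzero homogeneous element of $\fg$ has the form $\psi^jx$ with $x\notin\psi\fg$, and $\fL$ has no $\psi$-torsion. So $\phi$ is injective. Given $D\in\fL$ of degree $m$, we find successively elements $x_j\in\bar U^*$ of degree $m-4j$ such that
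\[ D-\sum_{j<r}\psi^j\phi(x_j)\in\psi^r\fL\qquad\text{for all }r. \]
Put $x=\sum_j\psi^jx_j\in\fg$. Then $D-\phi(x)$ has image in $\bigcap_r\psi^r\cO=0$, so $\phi$ is surjective.
\end{proof}

\begin{corollary}\label{cor:coformal}
Let $\fl$ be the graded Lie algebra of derivations of $H^*(K/T)$ that kill $H^2(K/T)$ and commute with every $\partial_i$.
\begin{enumerate}
\item If $A$ is not symmetrizable, then $BK$ is coformal, with minimal model $C^*_\Q(\fl)$, and $\pi_*(K)\otimes\Q\cong\fl$ as Lie algebras.
\item If $A$ is symmetrizable, then the $4$-connected cover of $BK$ is coformal, with minimal model $C_\Q^*(\fl)$. The Lie algebra $\pi_*(K)\otimes\Q$ is the product of $\fl$ and an abelian Lie algebra of dimension one in degree $3$.
\end{enumerate}
Here a derivation of degree $-m$ corresponds to a class in $\pi_m(K)\otimes\Q$.
\end{corollary}

\begin{proof}
The isomorphism $\kappa:\fL/R_+\fL\to\bar U^*$ factors through $\fl$, and the argument of Step 4 shows that $\fl\to\bar U^*$ is injective. Hence $\fl=\fL/R_+\fL$. The minimal model of the $4$-connected cover is $M/R_+M=C_\Q^*(\fl)$. The Samelson bracket is dual to the quadratic part of $d$ \cite[Section 21]{FHT}, and this part does not involve $\psi$.
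\end{proof}

\begin{remark}
The Lie algebra $\fl$ can be computed in each degree by finite linear algebra. For $u\in W$, define $\delta_u\sigma_w=\sigma_v$ if $w=uv$ with $\ell(w)=\ell(u)+\ell(v)$, and $\delta_u\sigma_w=0$ if there is no such $v$. These operators commute with the $\partial_i$ and span a copy of the nil-Coxeter algebra. An operator $D$ commuting with the $\partial_i$ is determined by $\epsilon D$. So $\fl$ is spanned by the operators $\sum_uf(\sigma_u)\delta_u$, where $f$ runs over the linear forms on $H^{2k}(K/T)$, $k\geq2$, that vanish on decomposable classes. This description of the bracket agrees with the coproduct formula for Schubert classes in $H^*(K)$ attributed to D.~Peterson.
\end{remark}

The following extends the result of \cite{ZG}. Let $W(t)=\sum_wt^{\ell(w)}$, and let $R(t)$ be the Hilbert series of $R$ by weight, that is, $1$ or $(1-t^2)^{-1}$.

\begin{corollary}\label{cor:wedge}
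Suppose that $W$ is virtually free or that $|I|=3$. Let $X$ be the wedge of $b_k$ spheres of dimension $2k+1$ for each $k$, where
\[ \sum_kb_kt^k=1-\frac{1}{(1-t)^{|I|}\,W(t)\,R(t)}. \]
Then $BK$ is rationally equivalent to $K(\Q,4)\times X$ if $A$ is symmetrizable, and to $X$ otherwise.
\end{corollary}

\begin{proof}
We first check that $H^{(p)}(\sA)=0$ for $p\geq2$. For virtually free $W$, this follows from \eqref{eq:groupcoh}. If $|I|=3$ and $W$ is not virtually free, then every pair of nodes is spherical, and $|\cP|$ is a subdivided triangle. By \eqref{eq:cochains}, $H^{(2)}(\sA)=S/\sum_iS^{s_i}$. A linear form on its part of weight $k$ is a polynomial in the $h_i$ on which $W$ acts by the sign character. Such a polynomial is divisible by every real coroot. There are infinitely many of these up to scalars, so the polynomial is zero.

Now $H^{(1)}(M)$ is the kernel of $d$ on $R\otimes U$. The image of this map is a graded submodule of a free $R$-module, so it is free. Hence $H^{(1)}(M)$ is a free direct summand of $R\otimes U$. Choose an $R$-linear projection onto it, and send all levels $p\geq2$ to zero. This is a quasi-isomorphism from $M$ to the square-zero extension $R\oplus H^{(1)}(M)$, which gives the stated homotopy type for some numbers $b_k$. The Poincar\'e series of $\Omega X$ by weight is $(1-\sum b_kt^k)^{-1}$. It equals that of $H^{\mathrm{even}}(K)$, which is $(1-t)^{|I|}W(t)R(t)$ by Lemma \ref{lem:O}.
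\end{proof}

\section{Failure of Formality and of Coformality}\label{sec:examples}

\subsection{A Non-formal Classifying Space}
The weights give a simple obstruction to formality.

\begin{lemma}\label{lem:obstruction}
If $BK$ is formal, then the ring $H(\sA)$ is generated by $H^{(0)}(\sA)$ and $H^{(1)}(\sA)$.
\end{lemma}

\begin{proof}
Consider the map $H(M)_+\to M_+/M_+^2$. The minimal model of a formal space is the bigraded model of its cohomology \cite{HS}, in which a minimal set of generators of the cohomology ring is part of a set of free generators. So, if $BK$ is formal, the kernel of this map is $H(M)_+^2$. By Proposition \ref{prop:shape}, every class of level at least $2$ lies in the kernel, and is therefore decomposable. The lemma follows by induction on the degree.
\end{proof}

Let $\Gamma$ be the following graph with $14$ nodes. Take two disjoint complete graphs with six nodes, on the sets $C_1\sqcup\{v_1\}$ and $C_2\sqcup\{v_2\}$, where $|C_1|=|C_2|=5$. Add two further nodes $x$ and $y$, and join each of them to $v_1$ and to $v_2$.

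\begin{theorem}\label{thm:nonformal}
Let $A$ be a generalized Cartan matrix whose Dynkin diagram has underlying graph $\Gamma$. Assume that all edges are simple, except possibly those joining $v_i$ to $C_i$. Then $BK$ is not formal. In particular, there are both simply laced and non-symmetrizable matrices for which $BK$ is not formal.
\end{theorem}

\begin{proof}
The matrix $A$ is indecomposable, and it is of indefinite type because it has a proper subdiagram of affine type. The same holds for the symmetric submatrix on $C_i$. Put $H_i=H(\sA_{C_i})$. Its part of level $0$ is $\Q[\psi_i]$, where $\psi_i$ is the invariant form. So $B_i=H_i/\psi_iH_i$ is a graded ring whose elements of positive degree have level at least $1$.

\medskip\noindent
Step 1: The part of $B_i$ of level $2$ is nonzero.

The spherical subsets of $C_i$ are those with at most two elements, so $H_i$ has levels at most $2$. Count the chains in \eqref{eq:cochains} with signs, according to their least element $J_0$. Each of the ten pairs contributes $1$, each of the five singletons contributes $1-4=-3$, and the empty set contributes $1-15+20=6$. The groups $W_{J_0}$ have orders $6$, $2$, and $1$. Hence the Euler characteristic in weight $k$ is asymptotic to
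\[ \Bigl(\frac{10}6-\frac{15}2+6\Bigr)\binom{k+4}{4}=\frac16\binom{k+4}{4}. \]
The part of level $0$ has dimension at most one in each weight, so $H_i$ is nonzero in level $2$. Let $e_i\in\sA_{C_i}$ be a closed $2$-form representing a nonzero class of the least possible weight. Its class is not divisible by $\psi_i$, so it is nonzero in $B_i$.

\medskip\noindent
Step 2: Construction of a derivation that vanishes in levels $0$ and $1$.

Let $Z=\{x,y\}\cup C_1\cup C_2$. By \eqref{eq:kunneth},
\[ H(\sA_Z)=\Q[\omega_x^2,\omega_y^2]\otimes H_1\otimes H_2. \]
For $c\in H(\sA)$, write its restriction to $Z$ as
\[ \rho(c)+\omega_x^2\,\theta_x(c)+\omega_y^2\,\theta_y(c)+(\text{terms of higher order in }\omega_x,\omega_y), \]
with coefficients in $H_1\otimes H_2$, and put $\theta=\theta_x-\theta_y$. The map $\theta$ preserves level, and
\begin{equation}\label{eq:leibniz} \theta(cc')=\theta(c)\rho(c')+\rho(c)\theta(c'). \end{equation}

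The component of $\theta(c)$ in $H_1\otimes\Q$ depends only on the restriction of $c$ to $\{x,y\}\cup C_1$. That restriction factors through the subdiagram $\{x,v_2,y\}\cup C_1$. No edge joins $C_1$ to $\{x,v_2,y\}$, so by \eqref{eq:kunneth} the cohomology for this subdiagram is the tensor product of $H_1$ with the ring of invariants of type $A_3$. The quadratic invariants of type $A_3$ are the multiples of
\[ \omega_x^2+\omega_{v_2}^2+\omega_y^2-\omega_x\omega_{v_2}-\omega_{v_2}\omega_y, \]
which restricts to $\omega_x^2+\omega_y^2$. Hence the component of $\theta(c)$ in $H_1\otimes\Q$ is zero. Using $v_1$ in place of $v_2$, we see that the component in $\Q\otimes H_2$ is zero as well.

Let $\bar\theta$ be the composite of $\theta$ with the projection to $B_1\otimes B_2$. We have shown that its image lies in $(B_1)_+\otimes(B_2)_+$, which has levels at least $2$. So $\bar\theta$ kills $H^{(0)}(\sA)$ and $H^{(1)}(\sA)$. By \eqref{eq:leibniz}, it kills the subring they generate.

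\medskip\noindent
Step 3: The map $\bar\theta$ is not zero.

The Cartan matrix of $C_i$ has eigenvalues $3$ and $-2$, so it is invertible. Thus $S_{C_i}$ is the polynomial ring on its own simple roots. Sending these to the roots $\alpha_j\in S$, $j\in C_i$, defines a $W_{C_i}$-equivariant embedding $S_{C_i}\to S$. Its image is fixed by $s_j$ for $j\in Z\setminus C_i$, and its composite with $S\to S_Z$ is the natural inclusion. We use it to regard $e_i$ as an $S$-valued form. Let $\pi_i:|\cP|\to|\cP_{C_i}|$ be the simplicial map $J\mapsto J\cap C_i$, and consider the closed $S$-valued form
\[ z=\alpha_x^2\cdot\pi_1^*e_1\wedge\pi_2^*e_2 \]
on $|\cP|$.

We check that $z\in\sA$. Let $J_0<\dots<J_p$ be a simplex, and suppose first that $v_i\in J_p$ for some $i$. A spherical set contains no triangle of $\Gamma$, so $|J_p\cap C_i|\leq1$. Then $\pi_i$ maps the simplex onto one of dimension at most $1$, and the $2$-form $\pi_i^*e_i$ vanishes on it. In the remaining case, $J_p\subset Z$. Here all three factors of $z$ have values in $S^{W_{J_0}}$, as required.

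The restriction of $\alpha_x$ to $Z$ is $2\omega_x$. So $\bar\theta[z]=4[e_1]\otimes[e_2]$, which is nonzero by Step 1.

\medskip
By Steps 2 and 3, the ring $H(\sA)$ is not generated in levels $0$ and $1$, and Lemma \ref{lem:obstruction} shows that $BK$ is not formal. For a non-symmetrizable example, make exactly one of the edges from $v_1$ to $C_1$ a double edge.
\end{proof}

\subsection{A Non-coformal Classifying Space}
Finally, we show that passing to the $4$-connected cover in Corollary \ref{cor:coformal}(2) is necessary. Let $I$ be the disjoint union of six sets $I_b$, $b\in\mathbb Z/6$, each with three elements. For distinct nodes $i\in I_b$ and $j\in I_c$, put
\begin{equation}\label{eq:hexagon}
a_{ij}=\begin{cases}-2&\text{if }c\in\{b-1,b,b+1\},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This matrix is symmetric, indecomposable, and of indefinite type.

\begin{theorem}\label{thm:noncoformal}
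For the matrix \eqref{eq:hexagon}, the space $BK$ is not coformal.
\end{theorem}

\begin{proof}
Suppose that it is. Then $M$ is isomorphic to the cdga obtained by keeping only the quadratic part of $d$, which is $\Q[\psi]\otimes C_\Q^*(\fl)$. Differentiating in the first factor and rescaling gives a derivation $\eta$ of $H(\sA)$, of degree $-4$, with $\eta(\psi)=1$. We show that no such derivation exists.

Write $m_b=\sum_{j\in I_b}\omega_j$, and let $q_b\in\Q[\omega_j:j\in I_b]$ be the invariant form for the submatrix on $I_b$. Then
\begin{equation}\label{eq:psi} \psi=\sum_bq_b-2\sum_bm_bm_{b+1}. \end{equation}
Let $F_b\subset S$ be the ring of polynomials fixed by the reflections at the nodes of $I_{b+2}\cup I_{b+3}\cup I_{b+4}$. It contains $\psi$, and it contains $\omega_j$ for every $j\in I_{b-1}\cup I_b\cup I_{b+1}$.

\medskip\noindent
Step 1: Some classes of level $1$.

Name the nodes of $I_b$ as $j,k,l$. Let $t_j$ be the piecewise linear function on $|\cP|$ whose value at a vertex $J$ is $1$ if $j\in J$, and $0$ otherwise. Put
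\[ u_b=\omega_j\omega_k\,dt_j. \]
If $dt_j$ is nonzero on a simplex $J_0<\dots<J_p$, then $j\in J_p\setminus J_0$. Since $J_p$ is spherical, this forces $J_0\subset I_{b+2}\cup I_{b+3}\cup I_{b+4}$. Hence $fu_b$ is a closed element of $\sA$ for every $f\in F_b$.

The restriction of $u_b$ to $\sA_{I_b}$ is not exact. Indeed, $|\cP_{I_b}|$ is a tripod with center $\varnothing$. The value at the center of a primitive of $u_b$ would be a quadratic form $g$ in $\omega_j,\omega_k,\omega_l$, fixed by $s_k$ and $s_l$, such that $g+\omega_j\omega_k$ is fixed by $s_j$. The quadratic forms fixed by $s_j$ are spanned by $q_b,\omega_k^2,\omega_k\omega_l,\omega_l^2$, and similarly for $s_k$ and $s_l$. So $g$ is a combination of $q_b$ and $\omega_j^2$. The monomials $\omega_j\omega_k$ and $\omega_j\omega_l$ then have equal coefficients in $g$, and also in every $s_j$-invariant form. This is a contradiction.

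We may therefore choose a linear form $\tau_b$ on $H^5(\sA_{I_b})$ with $\tau_b[u_b]=1$. We also apply $\tau_b$ to $H^5(\sA)$ by restriction. For a quadratic form $f\in F_b$, define
\[ \lambda_b(f)=\tau_b\bigl(\eta[fu_b]\bigr). \]
Since $H^1(BK)=H^3(BK)=0$, the derivation $\eta$ kills $[u_b]$, and it kills $[gu_b]$ for every linear form $g\in F_b$. In particular, $\lambda_b(\psi)=1$.

\medskip\noindent
Step 2: Linear relations among the $\lambda_b$.

Let $C\subset\mathbb Z/6$ contain no two consecutive elements. Call a quadratic form \emph{$C$-split} if it is a sum of products $gg'$ of linear forms $g\in F_b$ and $g'\in F_c$, where $b$ and $c$ are distinct elements of $C$. We claim that, for quadratic forms $f_b\in F_b$,
\begin{equation}\label{eq:split}
\sum_{b\in C}f_b\ \text{ is $C$-split}\quad\Longrightarrow\quad\sum_{b\in C}\lambda_b(f_b)=0.
\end{equation}

Order $C$, and multiply the identity $\sum f_b=\sum gg'$ by the form $\prod_{c\in C}u_c$. We get a relation in $H(\sA)$. Each term on the right is a product of classes of the form $[u_c]$ or $[gu_c]$ with $g$ linear, so $\eta$ kills it. Thus $\sum_bP_b=0$, where $P_b$ is obtained from $\prod_c[u_c]$ by replacing the factor $[u_b]$ with $\eta[f_bu_b]$.

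Now restrict to the union of the sets $I_c$ with $c\in C$. By \eqref{eq:kunneth}, its cohomology is $\bigotimes_cH(\sA_{I_c})$. The class $[u_c]$ lies in the factor indexed by $c$. The factors vanish in degrees $1$, $2$, and $3$ by Proposition \ref{prop:shape}, so a class of degree $5$ is a sum of classes from single factors. Hence the linear form $\bigotimes_c\tau_c$ takes the value $\lambda_b(f_b)$ on $P_b$. This proves \eqref{eq:split}.

\medskip\noindent
Step 3: The relations are inconsistent.

Put $r_b=\lambda_b(q_b)$. First take $C=\{b,b+2,b+4\}$. Each $q_c$ with $c\notin C$ is $C$-split, and so is each product $m_cm_{c+1}$. So \eqref{eq:split} gives
\begin{equation}\label{eq:vanish}
\lambda_b(q_{b\pm1})=\lambda_b(m_bm_{b\pm1})=0.
\end{equation}
By \eqref{eq:psi}, the form $(q_b-\psi)+q_{b+2}+q_{b+4}$ is also $C$-split. Therefore
\begin{equation}\label{eq:triple} r_b+r_{b+2}+r_{b+4}=1. \end{equation}

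Next take $C=\{b,b+3\}$. For each $c$, put
\[ f_c=q_{c-1}+q_c+q_{c+1}-2m_{c-1}m_c-2m_cm_{c+1}\in F_c. \]
By \eqref{eq:vanish}, $\lambda_c(f_c)=r_c$. By \eqref{eq:psi},
\[ (f_b-\psi)+f_{b+3}=2m_{b+1}m_{b+2}+2m_{b-1}m_{b-2}, \]
which is $C$-split. Therefore
\begin{equation}\label{eq:pair} r_b+r_{b+3}=1. \end{equation}
The sum of the six numbers $r_b$ is $2$ by \eqref{eq:triple} and $3$ by \eqref{eq:pair}, a contradiction.
\end{proof}

\end{document}
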